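\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[A short proof of the Grivaux--Matheron theorem]{A short proof of the Grivaux--Matheron theorem on invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 37A05, 28A12}
\keywords{Frequent hypercyclicity, invariant measures, outer measures, random series}

\begin{abstract}
Grivaux and Matheron proved that a frequently hypercyclic operator on a reflexive Banach space preserves a probability measure which has full support and gives no mass to the periodic vectors. We give a short, self-contained proof of this theorem and of its nonlinear companion. An invariant measure with full support is defined by a single inf--sup formula, in the spirit of Oxtoby and Ulam. One random series then turns it into an invariant measure which vanishes on every proper closed affine subspace.
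\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
A \emph{Polish dynamical system} $(X,T)$ consists of a Polish space $X$ and a continuous map $T:X\to X$. The example we have in mind is a bounded operator on a Banach space; all Banach spaces below are separable and nonzero, and may be real or complex. Following Bayart and Grivaux \cite{BG}, one calls $T$ \emph{frequently hypercyclic} if some point $x_0\in X$ satisfies
\begin{equation}\label{fhc}
\liminf_{N\to\infty}\frac1N\,\#\{1\le n\le N;\ T^nx_0\in V\}>0
\end{equation}
for all nonempty open sets $V\subset X$.

A Borel measure $m$ on $X$ is \emph{invariant} if $m(T^{-1}A)=m(A)$ for all Borel sets $A$. It has \emph{full support} if it charges every nonempty open set, and it is \emph{continuous} if it charges no point. We write $\Per(T)$ for the set of periodic points of $T$.

The purpose of this note is to give a simple proof of the following theorem of Grivaux and Matheron \cite[Theorem 1.3]{GM}.

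\begin{theorem}\label{main}
Let $T$ be a frequently hypercyclic operator on a reflexive Banach space $X$. Then there is a continuous $T$-invariant probability measure $m$ on $X$ which has full support and satisfies $m(\Per(T))=0$.
\end{theorem}

As in \cite{GM}, the proof has a nonlinear half and a linear half. We replace the argument in each of them. Apart from basic topology and functional analysis, we use only a limit along an ultrafilter, Carath\'eodory's theorem on outer measures, the Borel--Cantelli lemma and Fubini's theorem.

\subsection{The nonlinear half}
The first half is \cite[Theorem 1.5]{GM}, which we prove in its original generality.

\begin{theorem}\label{nonlinear}
Let $(X,T)$ be a frequently hypercyclic Polish dynamical system. Suppose that $T$ is also continuous for a coarser Hausdorff topology $\tau$ on $X$, and that, in the original topology, each point has a basis of neighbourhoods which are $\tau$-compact. Then $T$ preserves a probability measure with full support.
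\end{theorem}

The proof in \cite{GM} shows that the $\tau$-compact sets are metrizable, and puts a measure on each of them by means of an invariant mean and the Riesz representation theorem. These measures are then compared and glued together, and invariance is obtained from regularity and approximation by continuous functions. The later refinements by Grivaux and L\'opez-Mart\'inez \cite{GL} and by L\'opez-Mart\'inez \cite{L} rest on the same construction.

Our proof is closer to a much older one. For a homeomorphism of a Polish space with an orbit visiting a compact set with positive frequency, Oxtoby and Ulam \cite{OU} built an invariant measure from generalized limits and a \emph{metric} outer measure. Adamski extended their result to Hausdorff spaces, using the Kisy\'nski--Tops{\o}e construction of Radon measures by inner approximation; see Basso \cite[Section 4.2]{Ba} for an account and a further generalization. So the existence principle behind Theorem \ref{nonlinear} is classical. Our point is that, if an open cover is weighed by its finite unions, the outer measure method works directly in any Hausdorff space, with neither a metric nor inner approximation. The formula we use is a topological variant of the familiar one for the countably additive part of a finitely additive measure, in the sense of Yosida and Hewitt \cite{YH}. The use of the weak topology, and the passage to complements at the end of the proof, are taken from \cite{GM}.

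\subsection{The linear half}
The second half involves neither reflexivity nor hypercyclicity.

\begin{theorem}\label{linear}
Let $T$ be a bounded operator on a Banach space $X$ which preserves a probability measure with full support. Then $T$ preserves a probability measure $m$ with full support such that $m(a+F)=0$ for every $a\in X$ and every closed linear subspace $F\neq X$.
\end{theorem}

In \cite{GM}, atoms are removed first, by placing Cantor sets near periodic points. The subspaces $\ker(T^N-I)$ are then treated one at a time by approximation in the space of invariant measures, and the Baire category theorem concludes. We keep the observation of \cite[Section 3]{GM} that dilations and convolutions preserve invariance, but use it to write down $m$ explicitly, as the law of a random series. This disposes of all atoms and all subspaces at once. Random series of unimodular eigenvectors are a standard source of invariant measures (see \cite{BG}), and series with independent uniform coefficients define the \emph{cube measures} of Banach space theory (see \cite[Chapter 6]{BL}). Our measure is essentially an average of cube measures whose edges are drawn at random from an invariant law.

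\subsection{Organization of the paper}
Section \ref{sec2} contains the proof of Theorem \ref{nonlinear}, and Section \ref{sec3} those of Theorems \ref{linear} and \ref{main}. The remarks in Section \ref{further}, which these proofs do not use, recover some known refinements.

\section{From visit frequencies to an invariant measure}\label{sec2}

\subsection{An outer measure}
Recall Carath\'eodory's theorem \cite[Theorem 1.11]{F}: if $\mu$ is an outer measure on a set $X$, then the sets $E\subset X$ such that
$$\mu(A\cap E)+\mu(A\setminus E)\le\mu(A)\qquad\text{for all }A\subset X$$
form a $\sigma$-algebra on which $\mu$ is countably additive. These sets are called \emph{$\mu$-measurable}.

In this subsection, $(X,\tau)$ is any Hausdorff space, all topological terms refer to $\tau$, and $\rho$ is a finitely additive probability defined on all subsets of $X$. By a \emph{cover} of a set $A\subset X$ we shall mean a family $\cU$ of open sets whose union contains $A$ and which is \emph{stable under finite unions} (the empty union included). Put
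\begin{equation}\label{def}
|\cU|:=\sup_{U\in\cU}\rho(U)\qquad\text{and}\qquad
\mu(A):=\inf\bigl\{|\cU|;\ \cU\text{ is a cover of }A\bigr\}.
\end{equation}

\begin{fact}\label{outer}
The set function $\mu$ is an outer measure with $\mu(X)\le1$, and $\mu(K)\ge\rho(K)$ for every compact set $K$.
\end{fact}

\begin{proof}
Clearly $\mu$ is monotone, $\mu(\emptyset)=0$ and $\mu(X)\le 1$. If $\cU_k$ is a cover of $A_k$ for each $k\ge1$, then the sets $U_1\cup\dots\cup U_n$, where $n\ge1$ and $U_k\in\cU_k$, form a cover $\cU$ of $\bigcup_kA_k$ with $|\cU|\le\sum_k|\cU_k|$. Hence $\mu$ is countably subadditive. Finally, every cover of a compact set $K$ has a member containing $K$.
\end{proof}

\begin{fact}\label{measurable}
Every compact set $K$ is $\mu$-measurable.
\end{fact}

\begin{proof}
Let $\cU$ be a cover of a set $A\subset X$. Let $\cG$ be the family of all open sets $G$ which lie in some member of $\cU$ and satisfy $\overline G\cap K=\emptyset$. This family is stable under finite unions. It is a cover of $A\setminus K$, because in a Hausdorff space a compact set and a point outside it have disjoint neighbourhoods.

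Fix $G\in\cG$. The sets $U\setminus\overline G$, $U\in\cU$, form a cover of $A\cap K$. Since $U\cup G$ lies in a member of $\cU$, they satisfy
$$\rho(U\setminus\overline G)+\rho(G)\le\rho(U\cup G)\le|\cU|.$$
Taking the supremum over $U$ gives $\mu(A\cap K)+\rho(G)\le|\cU|$. The supremum over $G$ then gives $\mu(A\cap K)+\mu(A\setminus K)\le|\cU|$, and it remains to take the infimum over $\cU$.
\end{proof}

\subsection{Proof of Theorem \ref{nonlinear}}
Choose a point $x_0$ satisfying \eqref{fhc} and a non-principal ultrafilter $\omega$ on $\mathbb N$. For any $A\subset X$, set
$$\rho(A):=\lim_{N\to\omega}\frac1N\,\#\{1\le n\le N;\ T^nx_0\in A\}.$$
This is a finitely additive probability. It satisfies $\rho(T^{-1}A)=\rho(A)$, as the two cardinalities involved differ by at most $1$. Define $\mu$ by \eqref{def}, using covers by $\tau$-open sets. From now on, ``open'', ``interior'' and ``Borel'' refer to the original topology of $X$.

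\smallskip\noindent\emph{Countable additivity.}
Any open set is the union of the interiors of its $\tau$-compact subsets. By the Lindel\"of property, it is therefore a countable union of $\tau$-compact sets. So, by Facts \ref{outer} and \ref{measurable} and Carath\'eodory's theorem, $\mu$ restricts to a finite Borel measure.

\smallskip\noindent\emph{Full support.}
A nonempty open set $V$ contains a $\tau$-compact set $K$ with nonempty interior. By Fact \ref{outer} and \eqref{fhc}, we get $\mu(V)\ge\mu(K)\ge\rho(K)>0$.

\smallskip\noindent\emph{Invariance.}
Let $A$ be a Borel set and $\cU$ a cover of $A$. Since $T$ is $\tau$-continuous, $\cU':=\{T^{-1}U;\ U\in\cU\}$ is a cover of $T^{-1}A$, and $|\cU'|=|\cU|$. Hence $\mu(T^{-1}A)\le\mu(A)$. The same inequality holds for $X\setminus A$, and $\mu$ is finite, so $\mu(T^{-1}A)=\mu(A)$.

\smallskip
Thus $\mu/\mu(X)$ is the measure we were looking for.\qed

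\section{Avoiding the periodic vectors}\label{sec3}

\subsection{Proof of Theorem \ref{linear}}
Let $\mu$ be an invariant probability measure with full support. For each $n\ge1$, choose $c_n>0$ so small that
$$\mu\bigl(\{x\in X;\ c_n\|x\|>2^{-n}\}\bigr)\le2^{-n}.$$
Take independent random variables $\xi_0,\xi_1,\xi_2,\dots$ and $t_1,t_2,\dots$, where each $\xi_n$ has law $\mu$ and $t_n$ is uniformly distributed on $[0,c_n]$. By the Borel--Cantelli lemma, almost surely $\|t_n\xi_n\|\le2^{-n}$ for all large $n$. Hence the series
\begin{equation}\label{series}
S:=\xi_0+\sum_{n\ge1}t_n\xi_n
\end{equation}
converges almost surely. Let $m$ be the law of $S$.

\smallskip\noindent\emph{Invariance.}
We have $TS=T\xi_0+\sum_{n\ge1}t_nT\xi_n$. Replacing every $\xi_n$ by $T\xi_n$ does not change the joint law of our variables, so $TS$ has law $m$ as well.

\smallskip\noindent\emph{Full support.}
The variable $R:=\sum_{n\ge1}t_n\xi_n$ is independent of $\xi_0$. So $m(V)=\EE\,\mu(V-R)>0$ for every nonempty open set $V$.

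\smallskip\noindent\emph{Affine subspaces.}
Let $a\in X$, and let $F\ne X$ be a closed linear subspace. Fix $n\geq 1$ and freeze all the variables except $t_n$. If $\xi_n\notin F$, then at most one value of $t_n$ puts $S$ in $a+F$. By Fubini's theorem,
$$\PP(S\in a+F\text{ and }\xi_n\notin F)=0.$$
This holds for every $n\ge1$. Moreover $\mu(F)<1$, since $X\setminus F$ is open and nonempty. Therefore
$$m(a+F)\le\PP(\xi_n\in F\text{ for all }n\ge1)=\lim_{k\to\infty}\mu(F)^k=0,$$
as required.\qed

\subsection{Proof of Theorem \ref{main}}
The operator $T$ is weakly continuous, and the closed balls of the reflexive space $X$ are weakly compact. So Theorem \ref{nonlinear} applies with $\tau$ the weak topology. Theorem \ref{linear} then provides an invariant probability measure $m$ with full support which vanishes on all proper closed affine subspaces. In particular, $m$ charges no point. Since $T$ has a dense, hence infinite, orbit, none of the closed subspaces $\ker(T^N-I)$, $N\ge1$, is equal to $X$. Their union is $\Per(T)$, so $m(\Per(T))=0$.\qed

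\subsection{Further remarks}\label{further}
Although no category argument was needed, the generic form of the result (the Banach space case of \cite[Proposition 3.7]{GM}) follows at once. Let $\mathcal P_T(X)$ be the space of invariant probability measures, with the topology of convergence against bounded continuous functions.

\begin{corollary}
Let $T$ be as in Theorem \ref{linear}, and assume that $T^N\ne I$ for all $N\ge1$. Then the measures with full support which vanish on $\Per(T)$ form a dense $G_\delta$ subset of $\mathcal P_T(X)$.
\end{corollary}

\begin{proof}
Let $(V_j)_{j\ge1}$ be a basis of nonempty open sets. The set in question is defined by the countably many conditions $\nu(V_j)>0$ and $\nu(\ker(T^N-I))<1/k$, each of which is open by the portmanteau theorem.

For density, let $\nu\in\mathcal P_T(X)$, and let $\eta$ have law $\nu$ and be independent of the sum $S$ in \eqref{series}. For $\varepsilon>0$, the law $\nu_\varepsilon$ of $\eta+\varepsilon S$ is invariant, and $\nu_\varepsilon\to\nu$ as $\varepsilon\to0$. Since $\nu_\varepsilon(A)=\EE\,m(\varepsilon^{-1}(A-\eta))$ for every Borel set $A$, the measure $\nu_\varepsilon$ has full support and vanishes on each $\ker(T^N-I)$.
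\end{proof}

\begin{remark}
In Theorem \ref{nonlinear}, frequent hypercyclicity served only to produce a $T$-invariant finitely additive probability $\rho$ which is positive on nonempty open sets. For this it is enough that each set $V_j$ of a countable basis be visited by the orbit of some point $x_j$ along a set of times of positive upper Banach density. Indeed, define $\rho_j$ as before from the orbit of $x_j$, replacing the intervals $[1,N]$ by intervals whose lengths tend to infinity and which realize that density, and put $\rho:=\sum_{j\ge1}2^{-j}\rho_j$. This recovers the existence of the fully supported measures in \cite[Proposition 2.11]{GM} and \cite[Theorem 2.3]{GL}.
\end{remark}

\begin{remark}
With the weak$^*$ topology in the role of $\tau$, the proof of Theorem \ref{main} applies word for word to adjoint operators on separable dual spaces, the setting of \cite[Remark 3.5]{GM}.
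\end{remark}

\end{document}
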